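\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\nil}{\varnothing}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\bd}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\genus}{\operatorname{genus}}

\begin{document}

\title[]{The classification of Heegaard surfaces for graphs in compressionbodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compressionbody and $T$ a properly embedded graph such that $\bd_+M-T$ compresses to the frontier of a neighborhood of $T\cup\bd_-M$. We show that a Heegaard surface $H$ for $(M,T)$ is determined up to isotopy by:
\begin{itemize}
\item its genus,
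\item the number of times it meets each edge of $T$, and
\item the side of $H$ on which each vertex, each boundary component, and each closed loop missing $H$ lies.
\end{itemize}
We find exactly which values occur and give an explicit surface for each. This turns a list of alternatives due to Taylor and Tomova into a complete classification, under a weaker hypothesis. The same invariants classify the Heegaard surfaces of every planar graph in the 3--sphere.
\end{abstract}

\maketitle

\section{Introduction}

Waldhausen \cite{W1} showed that the 3--sphere has exactly one Heegaard surface of each genus, and Scharlemann and Thompson \cite{ST} classified the Heegaard surfaces of $(\text{surface})\times I$. The corresponding problem for the unknot was solved by Otal \cite{Ot} in genus zero and by Hayashi and Shimokawa \cite{HS1} in general. The latter went on to treat the core of a solid torus \cite{HS2} and trivial arcs in a compressionbody \cite{HS3}. Such results are needed in thin position arguments whenever a thin surface turns out to be boundary parallel.

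Taylor and Tomova \cite{TT1} considered a graph $T$ in a compressionbody $M$ for which $\bd_+M-T$ is parallel to the frontier of a neighborhood of $T\cup\bd_-M$. They showed that a Heegaard surface for $(M,T)$ is stabilized, is boundary stabilized, is perturbed, has a removable path, or is parallel to $\bd_+M$. Their theorem does not say which surfaces exist or when two of them are isotopic.

We answer both questions, and we do so for every v.p.-compressionbody in the sense of \cite{TT2}. These are exactly the pairs in which a parallel copy of $\bd_+M$ is a Heegaard surface. They include the pairs of \cite{HS2,HS3,TT1} and all orientable orbifold compressionbodies. Informally: a Heegaard surface is determined by its genus and by the way it divides $T\cup\bd M$, and the only restriction on these data is the evident lower bound on the genus. The method also classifies the Heegaard surfaces of any planar graph in $S^3$. For such graphs Ozawa \cite{Oz} had shown that a bridge surface of genus zero meets some sphere containing the graph in a single circle.

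We work in the exterior of $T$, with Heegaard splittings of sutured manifolds as in \cite{CG,Go}. (See \cite{M} for uniqueness results on product sutured manifolds and their sums.) The idea of adding vertical edges and then cutting into balls comes from \cite{ST,HS2,HS3,TT1}. In place of the deformations of spines used in those papers, we induct using the weak reductions of Casson and Gordon \cite{CG}. The strongly irreducible case is settled by a sweepout argument in the manner of Gabai \cite{G} and a trick of Frohman \cite{F}. The proof does not use the main theorems of \cite{ST,Ot,HS1,HS2,HS3,TT1}.

\section{Definitions}

Manifolds are compact and orientable, $I=[0,1]$, and $\eta(\cdot)$ is a regular neighborhood. We round corners and take closures of complements without comment. A curve in a surface is \defn{essential} if it bounds no disc there. Spheres are not counted as incompressible.

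\subsection{Compressionbodies and triads}
A \defn{compressionbody} is a connected manifold $C$ built from $S\times I$ and some 3--balls by attaching 1--handles to $S\times\{1\}$ and to the balls. The surface $S$ may be empty or disconnected, and it may have boundary. Put $\bd_-C=S\times\{0\}$ and $\bd_+C=\bd C-\bd_-C$. We call $C$ a \defn{product} if no balls or handles are needed.

A \defn{spine} of $C$ is a graph $Q$, meeting $\bd C$ only in valence one vertices on $\bd_-C$ (its \defn{feet}), such that $C$ is a regular neighborhood of $\bd_-C\cup Q$. Edges of a spine may be slid over each other and along $\bd_-C$. A \defn{vertical system} is a finite union of arcs $\{\text{point}\}\times I$ missing the 1--handles, for some description of $C$ as above. If $\bd_-C\neq\nil$, a \defn{complete disc system} is a family of disjoint discs cutting $C$ into $\bd_-C\times I$.

We use the following standard facts. Cutting a compressionbody along discs with boundary in $\bd_+C$ gives compressionbodies, as does gluing compressionbodies along discs in their positive boundaries. If $\bd_-C$ contains no sphere then $C$ is irreducible, and if moreover $\bd_+C$ has no compressing disc then $C$ is a product or a ball. If $\bd_-C$ has no closed component then $C$ is homeomorphic to a handlebody.

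A \defn{triad} $(X;R_1,R_2)$ is a connected 3--manifold whose boundary is the union of surfaces $R_1$ and $R_2$ meeting in their common boundary $\gamma$. The components of $\gamma$ are \defn{sutures}, and the components of $R_i$ are \defn{regions} of \defn{color} $i$. A \defn{Heegaard surface} for the triad is a surface $H$ with $\bd H=\gamma$ which divides $X$ into compressionbodies $C_1,C_2$ with $\bd_+C_i=H$ and $\bd_-C_i=R_i$. Isotopies of $H$ fix $\gamma$.

The surface $H$ is \defn{reducible} if some essential curve in $H$ bounds a disc on each side. It is \defn{weakly reducible} if it has disjoint compressing discs on opposite sides, and \defn{strongly irreducible} otherwise. A strongly irreducible surface is irreducible. To \defn{stabilize} $H$ is to take its connected sum with the genus one Heegaard surface of $S^3$. The result is well defined up to isotopy.

\subsection{Graphs and patterns}
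A graph $T\subset M$ is finite and meets $\bd M$ only in valence one vertices. Its other vertices are \defn{interior} and may have any valence. Circle components are allowed and count as edges.

Following \cite{TT2}, a connected pair $(C,T)$ with a chosen boundary component $\bd_+C$ is a \defn{v.p.-compressionbody} if there are disjoint discs, each with boundary in $\bd_+C$ and meeting $T$ transversally at most once, which cut it into pieces of two kinds:
\begin{itemize}
\item products $(F\times I,\text{points}\times I)$, where $F\times\{0\}$ is a component of $\bd_-C=\bd C-\bd_+C$;
\item balls which miss $T$ or meet it in the cone on a finite set of boundary points.
\end{itemize}
The trivially embedded graphs of \cite{TT1}, including those with pod handles, are examples.

\begin{lemma}\label{Lem: exterior}
$(C,T)$ is a v.p.-compressionbody if and only if $C-\eta(T)$ is a compressionbody with positive boundary $\bd_+C-\eta(T)$.
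\end{lemma}
\begin{proof}
The exterior of each piece is a product or a ball. Regluing along a punctured disc joins products along vertical annuli, which gives a product. Regluing along an unpunctured disc adds a 1--handle.

Conversely, choose a meridian of each edge so that the vertical annulus over it misses the 1--handles. Cap these annuli with meridian discs. Together with the cocores of the 1--handles, the resulting discs cut $(C,T)$ into pieces of the two kinds.
\end{proof}

In these terms, the hypothesis of \cite{TT1} is that $M-\eta(T)$ is a \emph{product}.

A \defn{Heegaard surface} for $(M,T)$ is a closed surface $H$, transverse to $T$ and missing its vertices, which divides $(M,T)$ into two v.p.-compressionbodies with positive boundary $H$. The sides are labeled $C_1$ and $C_2$. When $(M,T)$ is itself a v.p.-compressionbody, we label them so that $\bd_+M\subset C_2$. Isotopies are through such surfaces and respect the labels. Every Heegaard surface in the sense of \cite{TT1} is one in this sense.

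A \defn{pattern} $Z=(Z_1,Z_2)$ is obtained by cutting $T\cup\bd M$ at finitely many points interior to edges and coloring the pieces $1$ and $2$ so that the color changes at each cut point. Here $Z_i$ is the union of the pieces of color $i$. Patterns which differ by sliding cut points along edges are considered equal. Thus a pattern records the number of cut points on each edge and the colors of the interior vertices, boundary components and uncut circles. These data are subject only to the evident parity conditions. The pattern of $H$ is given by $Z_i=C_i\cap(T\cup\bd M)$.

A pattern makes $X=M-\eta(T)$ into a triad, with one meridional suture for each cut point. By Lemma \ref{Lem: exterior}, the Heegaard surfaces for $(M,T)$ with that pattern are, up to isotopy, the Heegaard surfaces for the triad capped off with meridian discs.

\section{The Main Result}

Given a pattern $Z$, let $\Gamma$ be the graph obtained from $Z_2$ by crushing each component of $\bd M$ in $Z_2$ to a point. Writing $b_1$ for the first Betti number, set
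\[
g(Z)=b_1(\Gamma)+\sum_{F}\genus(F),
\]
where $F$ runs over the components of $\bd M$ in $Z_2$. If every edge has a cut point then $b_1(\Gamma)=0$.

\begin{theorem}[Main Theorem]\label{Main}
Let $(M,T)$ be a v.p.-compressionbody and let $Z$ be a pattern with $\bd_+M\subset Z_2$. Then:
\begin{enumerate}
\item There is a Heegaard surface for $(M,T)$ with pattern $Z$ and genus $g$ if and only if $g\geq g(Z)$.
\item Any two such surfaces are isotopic.
\item Each is obtained by stabilizing $g-g(Z)$ times the frontier of $\eta(Z_2\cup A)$. Here $A$ is a vertical system in $M-\eta(T)$ with one arc running to each component of $Z_2$ that does not contain $\bd_+M$.
\end{enumerate}
\end{theorem}

The number $g(Z)$ is the total genus of $R_2$ in the associated triad. So the Main Theorem follows from the next statement, which is the one we prove.

\begin{theorem}\label{Thm: triad}
Let $(X;R_1,R_2)$ be a triad in which $X$ is a compressionbody and $R_1$ lies in the interior of $\bd_-X$. It has a Heegaard surface of genus $g$ if and only if $g$ is at least the total genus of $R_2$. This surface is unique up to isotopy and is standard in the sense of Section \ref{sec: standard}.
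\end{theorem}

When $M$ is a ball, the graph in \cite{TT1} is a tree in a properly embedded disc. By coning off $\bd M$, the next theorem covers any graph in such a disc.

\begin{theorem}\label{Thm: planar}
Let $T\subset S^3$ be a nonempty graph which lies in a 2--sphere, and let $Z$ be a pattern. There is a Heegaard surface for $(S^3,T)$ with pattern $Z$ and genus $g$ if and only if $g\geq b_1(Z_1)+b_1(Z_2)$. It is unique up to isotopy.
\end{theorem}

The Main Theorem lets us read off simplifications of $H$ from its genus and pattern. An edge $e$ is \defn{perturbed} if two subarcs of $e$, on opposite sides of $H$, have bridge discs meeting in a single point of $e$. A \defn{boundary stabilization} along a component $F$ of $\bd M$ tubes a Heegaard surface to a copy of $F$ along a vertical arc.

\begin{corollary}
Let $H$ be a Heegaard surface with pattern $Z$ for a v.p.-compressionbody $(M,T)$.
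\begin{enumerate}
\item $H$ is stabilized if and only if $\genus(H)>g(Z)$.
\item An edge is perturbed if and only if it meets $H$ at least three times.
\item If a component $F$ of $\bd_-M$ lies in $C_2$ and every edge incident to $F$ meets $H$, then $H$ is a boundary stabilization along $F$.
\end{enumerate}
Up to isotopy, exactly $2^k$ Heegaard surfaces meet every edge, are unstabilized, and have no perturbed edge. Here $k$ is the number of interior vertices of $T$ plus the number of components of $\bd_-M$.
\end{corollary}
\begin{proof}
Part (1) is immediate, and a perturbed edge meets $H$ at least three times. Conversely, deleting two adjacent cut points from an edge having at least three does not change $g(Z)$. Take a surface with the smaller pattern and the genus of $H$, and perturb it along that edge. The result is isotopic to $H$ by uniqueness. For (3), omit from $Z_2\cup A$ the component of $Z_2$ containing $F$ and its arc. This gives a Heegaard surface, and the omitted arc is vertical in its first side by Lemma \ref{Lem: standard}. Finally, if every edge has one or two cut points, the pattern is determined by $k$ colors, which may be chosen freely.
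\end{proof}

\begin{corollary}
Let $W$ be a compressionbody with $\bd_-W$ closed and with no sphere boundary components. Let a finite group of orientation-preserving diffeomorphisms act on $W$, preserving $\bd_+W$. Two invariant Heegaard surfaces are equivariantly isotopic if and only if they have the same genus and their images have the same pattern with respect to the singular graph of the quotient.
\end{corollary}
\begin{proof}
Invariant Heegaard surfaces descend to Heegaard surfaces for the quotient pair \cite[Section 2.2]{T}. Applying this to a copy of $\bd_+W$ shows that the quotient is a v.p.-compressionbody. Given the pattern, the genus upstairs determines the genus downstairs by the Riemann--Hurwitz formula. Now lift the isotopy given by Theorem \ref{Main}. The converse is clear.
\end{proof}

\begin{remark}
Edges missing $H$ cannot be avoided, even in the setting of \cite{TT1}. Let $F$ be a torus, let $M$ be $F\times I$ with one 1--handle, and let $T$ be the core of the handle extended down to $F$. There is a genus three Heegaard surface with $F\subset C_2$ which meets $T$ twice. It is neither stabilized nor perturbed, and moving $T$ into a spine would require genus four. It is a boundary stabilization only of a surface which misses $T$. The second alternative of \cite[Theorem 3.1]{TT1} should be understood to include this case.
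\end{remark}

\begin{remark}
It is not enough to assume that the exterior of $T$ is homeomorphic to a compressionbody. Some links have infinitely many 3--bridge spheres up to isotopy \cite{J}, and hence two with the same pattern. Adding tunnels by Lemma \ref{Lem: drill} gives a graph with handlebody exterior for which uniqueness fails.
\end{remark}

\section{Preliminary Lemmas}

\subsection{Quoted results}

\begin{theorem}[{Waldhausen \cite[Proposition 3.1, Lemmas 3.4 and 3.5]{W2}}]\label{Thm: product}
Let $S\neq S^2$ be a connected surface.
\begin{enumerate}
\item A connected incompressible surface in $S\times I$ with boundary in $S\times\{0\}$ is isotopic, rel boundary, to one which projects homeomorphically onto a subsurface of $S$.
\item An incompressible annulus from $S\times\{0\}$ to $S\times\{1\}$ is isotopic to a vertical one.
\item A homeomorphism of $S\times I$ fixing $S\times\{0\}$ pointwise is isotopic to the identity rel $S\times\{0\}$.
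\end{enumerate}
\end{theorem}

\begin{theorem}[{Haken's lemma; Casson and Gordon \cite[Lemma 1.1]{CG}}]\label{Thm: Haken}
Let $H$ be a Heegaard surface for a triad with no sphere regions. If $X$ is reducible, so is $H$. If an essential curve in $R_i$ bounds a disc in $X$, then it bounds a disc which meets $H$ in one circle and misses a complete disc system for $C_i$.
\end{theorem}

We also use Waldhausen's theorem \cite{W1} that every Heegaard surface of $S^3$ of positive genus is stabilized. It implies that a reducible Heegaard surface in an irreducible triad is stabilized, since a reducing sphere bounds a ball.

\subsection{Standard surfaces}\label{sec: standard}
Let the triad be as in Theorem \ref{Thm: triad} and let $P$ be the region containing $\bd_+X$. Choose a vertical system $A$ in $X$ with one foot in each region of color $2$ other than $P$. Let $H_0$ be the frontier of $\eta(R_2\cup A)$. A surface is \defn{standard} if it is isotopic to one obtained from $H_0$ by zero or more stabilizations. When $\bd_-X$ contains no sphere, Lemma \ref{Lem: vertical} (in the appendix) shows that the choice of $A$ does not matter.

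\begin{lemma}\label{Lem: standard}
$H_0$ is a Heegaard surface. In the description of $X$ used for $A$, any fibers over interior points of $R_1$ which miss the 1--handles give a vertical system in $C_1$. Moreover, $X$ is a compressionbody with positive boundary $P$.
\end{lemma}
\begin{proof}
Clearly $\eta(R_2\cup A)$ is a compressionbody. Put $S'=\bd_-X-\eta(A)$. The other side of $H_0$ is $S'\times I$ together with the balls and 1--handles of $X$. Each component of $S'-R_1$ has a boundary circle missing $R_1$: either it contained a foot of $A$, or it lies in $P$ and so reaches the boundary of $\bd_-X$. Hence $S'$ is built from $R_1$ by adding discs and bands, and $S'\times I$ is built from $R_1\times I$ by adding balls and 1--handles. This proves the first two claims. The same argument, with $A=\nil$ and $\bd X-P$ in place of $R_1$, proves the third.
\end{proof}

\subsection{Drilling arcs}

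\begin{lemma}\label{Lem: drill}
Let $H$ be a Heegaard surface for a triad, and let $\sigma$ be a union of disjoint properly embedded arcs missing $\gamma$. Mark on each arc a sufficiently large number of points, of the parity required by the colors at its ends. Then $H$ can be isotoped to meet $\sigma$ in just these points, so that $H-\eta(\sigma)$ is a Heegaard surface for $X-\eta(\sigma)$ with a new meridional suture at each point.
\end{lemma}
\begin{proof}
Move spines $Q_1,Q_2$ off $\sigma$. The complement of thin neighborhoods of the sets $R_i\cup Q_i$ is $H\times I$, and we make the height function Morse on $\sigma$. Along generic vertical arcs, pull all minima of $\sigma$ below height $1/2$ and all maxima above it. Adding a cancelling pair of critical points raises the number of intersections with the middle level by two, and the intersections can be slid to the marked points.

Now drill out $\sigma$. The neighborhood of $R_1\cup Q_1$ loses only vertical arcs, so it remains a compressionbody. Passing a minimum adds a collar of an annulus of $\bd\eta(\sigma)$ and a 1--handle. So the part below the middle level is a compressionbody, and likewise the part above.
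\end{proof}

Consequently, \emph{to show that two Heegaard surfaces of equal genus are isotopic, we may first drill out any arcs}. The lemma turns both into Heegaard surfaces of equal genus for one drilled triad, and an isotopy there extends over $X$.

\subsection{Amalgamation}
For the rest of this section, $X$ is a handlebody and $\gamma\neq\nil$. In particular no region is closed.

Let $F$ be a connected separating surface with $\bd F\subset\gamma$. We say that $H$ is \defn{amalgamated along} $F$ if $F=F_0\cup\delta_1\cup\delta_2$, where $F_0=F\cap H$ is a subsurface and $\delta_1,\delta_2$ are disjoint families of discs properly embedded in $C_1,C_2$ respectively. (Compare \cite{Sc}.) Call the sides of $F$ $X'$ and $X''$, where $C_1$ lies in $X'$ along $F_0$. They are triads, with $F$ a region of color $2$ in $X'$ and of color $1$ in $X''$.

Push $(H\cap X')\cup\delta_1$ off $F$ into $X'$ and call the result $H'$. It is connected. One side $C_1'$ is a component of $C_1$ cut along $\delta_1$. The other side $C_2'$ is a collar of $F$, glued along $\delta_2$ to components of $C_2$ cut along $\delta_2$. So $H'$ is a Heegaard surface for $X'$. Symmetrically, we obtain a Heegaard surface $H''$ for $X''$ with sides $C_1''$ and $C_2''$.

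\begin{lemma}\label{Lem: amalgamate}
Move $H'$ and $H''$ by any isotopies in $X'$ and $X''$. Let $Q'$ be a spine of $C_2'$, and let $A$ be a vertical system in $C_1''$ with feet $Q'\cap F$. Then $C_2$ is isotopic to
\[
C_2''\cup\eta\big(A\cup Q'\cup(R_2\cap X')\big).
\]
\end{lemma}
\begin{proof}
Initially $C_1$ is the union of $C_1'$, of $C_1\cap X''$, and of a neighborhood of the arcs crossing the collar of $F$ at the centers of $\delta_1$. These arcs form a vertical system in $C_2'$. By Lemma \ref{Lem: vertical}, the isotopy class of this union is unchanged if we move $H'$ and then use any vertical system with the same feet. After an isotopy preserving $F$, the discs $\delta_1$ are small and miss $Q'$. So we may take $C_2'$ to be a thin neighborhood of $\bd_-C_2'\cup Q'$ and use fibers of the collar of $F$. The resulting surface is amalgamated along $F$, has the same $H''$, and satisfies $C_2\cap X'=\eta(Q'\cup(R_2\cap X'))$. Now repeat the first three sentences with the roles of the sides exchanged.
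\end{proof}

The next lemma is the argument of \cite[Theorem 3.1]{CG}, carried out for triads.

\begin{lemma}\label{Lem: weak}
Suppose that every connected incompressible surface with boundary in $\gamma$ separates $X$. If $H$ is irreducible and weakly reducible, then it is amalgamated along an incompressible surface $F$ with $\chi(H')>\chi(H)$ and $\chi(H'')>\chi(H)$.
\end{lemma}
\begin{proof}
For disjoint nonempty families $\Delta_i\subset C_i$ of compressing discs, let $H^*$ be $H$ compressed along $\Delta_1\cup\Delta_2$. The copies of these discs in $H^*$ are its \defn{scars}. Choose the families to minimize the sum of $(2-\chi)^2$ over the components of $H^*$. This sum ignores spheres and drops under compression along an essential curve.

No sphere of $H^*$ has scars from both families. Otherwise a curve separating the two kinds of scars would be essential in $H$ and bound a disc on each side. So each sphere bounds a ball in $C_1$ or $C_2$.

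\textbf{Claim:} The other components of $H^*$ are incompressible.

If not, an innermost disc argument gives a compressing disc $D$ for $H^*$ with interior missing $H^*$. By symmetry, $D$ lies in the union of a component $C$ of $C_1-\eta(\Delta_1)$ with the 2--handles from $\Delta_2$ attached to $K=\bd_+C$. Let $W$ be the union of an outer collar of $K$, these 2--handles, and the balls in $C_2$ bounded by any resulting spheres. Then $K$ is a Heegaard surface for $C\cup W$, and $W\cap\eta(\Delta_1)$ is a neighborhood of a vertical system $A$ in $W$.

By Theorem \ref{Thm: Haken}, we may assume that $D$ meets $K$ in one circle and misses a complete disc system $\Delta$ for $W$. Use Lemma \ref{Lem: vertical}(1) to move $\Delta$ off $\eta(A)$, carrying $D$ along. By general position we can arrange that $D\cap K$ misses $\eta(A)$ as well. Now $\Delta\subset C_2$. Add $D\cap C$ to $\Delta_1$, and replace the discs of $\Delta_2$ on $K$ by $\Delta$.

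The new discs have boundaries essential in $K$, hence in $H$. The new $\Delta_2$ is nonempty. Indeed, a curve of the old $\bd\Delta_2$ on $K$ is essential in $K$ because $H$ is irreducible, so if there is one then $W$ is not a product. Up to spheres, the new $H^*$ is homeomorphic to the old one compressed along $\bd D$. This contradicts minimality. \qed(Claim)

Since $H$ is connected, some component $F$ of $H^*$ has scars $\delta_1,\delta_2$ from both families. It is incompressible, and $H$ is amalgamated along it. The part $H_+$ of $H-F_0$ in $X''$ has no disc component, as the curves $\bd\delta_1$ are essential. Hence $\chi(H')=\chi(H)-\chi(H_+)+|\delta_1|>\chi(H)$, and similarly for $H''$.
\end{proof}

\subsection{Frohman's trick}\label{sec: cells}
Let $\DD$ be a union of disjoint discs, transverse to $\gamma$ and $H$, which cuts $X$ into balls, called \defn{cells}. Innermost disc arguments give the following. If some circle of $H\cap\DD$ is essential in $H$, then one such circle bounds a compressing disc for $H$. If none is, then an isotopy removes all the circles and leaves the rest of the intersection unchanged.

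Suppose that $H\cap\DD$ consists of arcs. Let $L$ be the surface obtained by replacing $H$, in each cell, by disjoint discs with the same boundary. It is well defined up to isotopy within the cells. A disc in the interior of $H$ whose boundary misses $\DD$ misses $\DD$ altogether. So either $H$ meets every cell in discs, in which case we write $H=L$, or $H$ has a compressing disc missing $\DD$. The next lemma is close to the arguments of \cite{S1}, and its last part is Frohman's trick \cite{F}.

\begin{lemma}\label{Lem: cells}
Suppose that $H$ is strongly irreducible, meets $\DD$ in arcs, and has a compressing disc in $C_i$ missing $\DD$. Then:
\begin{enumerate}
\item $C_i=C^*\cup\eta(Q)$, where $C^*$ is a disjoint union of compressionbodies with $\bd_+C^*=L$ and $\bd_-C^*=R_i$, and $Q$ is a graph attached to $L$ and missing $\DD$.
\item $L$ has no compressing disc in $X-C^*$.
\item In each cell, crushing each disc of $L$ to a point turns $Q$ into a forest.
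\end{enumerate}
In particular, some cell contains at least two discs of $L$.
\end{lemma}
\begin{proof}
Cut $C_i$ along a maximal family of disjoint compressing discs which miss $\DD$ and have pairwise nonparallel boundaries. Discard the balls which miss $R_i$, and call what remains $C^*$. Then $C_i=C^*\cup\eta(Q)$ with $Q$ missing $\DD$.

A pushed-off copy of $H$ is a Heegaard surface for $X-C^*$, and its side adjacent to $C^*$ is not a product. If $\bd_+C^*$ compressed in $X-C^*$, Theorem \ref{Thm: Haken} would show that $H$ is weakly reducible. By maximality, $\bd_+C^*$ has no compressing disc in $C^*$ missing $\DD$ either. So it meets each cell in an incompressible surface, that is, in discs. Thus $\bd_+C^*=L$, which proves (1) and (2).

If (3) fails, slide feet of $Q$ together within discs of $L$. This gives a spine of $C_i$ containing a circle $\kappa$ in the interior of a cell. Then $H$ is a Heegaard surface for the reducible manifold $X-\eta(\kappa)$, so $H$ is reducible by Theorem \ref{Thm: Haken}. This is a contradiction.

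Finally, if each cell contained at most one disc of $L$, then (3) would let us collapse $Q$ entirely, giving $H=L$.
\end{proof}

\section{Spoked triads and the discs $\DD$}\label{sec: spoked}

A triad is \defn{spoked} if:
\begin{enumerate}
\item[(A)] $X=B\times I$ is a product compressionbody whose positive boundary $P$ is a region;
\item[(B)] $B=B\times\{0\}$ is not a disc;
\item[(C)] every region in $B$ has a boundary curve which is \defn{peripheral}, that is, equal or parallel in $B$ to a component of $\bd B$.
\end{enumerate}
We call $P$ the \defn{top} and $B$ the \defn{bottom}. Unless we say otherwise, the top has color $2$. By (C), $\bd B\neq\nil$, so $X$ is a handlebody. No suture bounds a disc in $B$, since an innermost such disc would be a region with peripheral boundary.

\begin{lemma}\label{Lem: closed}
A triad obtained from a spoked triad by erasing sutures interior to $B$ is spoked. So is a triad $Y\times I$ satisfying (A) whose bottom is a connected union $Y$ of regions of $B$, with its sutures.
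\end{lemma}
\begin{proof}
Let $Y$ be any connected union of regions in $B$. It is not a disc. Let $c$ be a peripheral boundary curve of a region in $Y$. Follow the annulus from $c$ to $\bd B$ until it first meets $\bd Y$, possibly at $c$ itself. This finds a component of $\bd Y$ which is peripheral in $B$ and is equal or parallel in $Y$ to $c$. Both claims follow.
\end{proof}

Take disjoint properly embedded arcs in $R_1$, lengthen them slightly so that they end in the interior of $R_2$, and push their interiors slightly into $X$. We call the resulting arcs \defn{horizontal}. A spine of $C_2$ is \defn{straight} if it is a disjoint union of horizontal arcs and fibers of $B\times I$.

\begin{lemma}\label{Lem: straight}
If $C_2$ has a straight spine, then $H$ is standard.
\end{lemma}
\begin{proof}
Suppose there is a horizontal arc. Since $C_2$ is connected, some horizontal arc $\tau$ has an end either on $P$ or on a region containing the foot of a fiber of the spine. Slide that end up to $B\times\{1\}$, in the second case along a path in the region and then along the fiber. This takes place near $\lambda\times I$, for an embedded arc $\lambda\subset B$ which we choose to miss the projections of the remaining arcs of the spine.

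If the other end of $\tau$ is not on $P$, use this rectangle to straighten $\tau$ into a fiber. If it is on $P$, the rectangle shows that $\tau$ is parallel into $P$ in the complement of the rest of the spine. Then $\tau$ accounts for a stabilization, and we set it aside. Repeating this removes all horizontal arcs. If two fibers have feet in one region, slide one over the other in the same way to obtain another stabilization. What remains is the spine defining $H_0$.
\end{proof}

We now construct $\DD$. Choose $S\subset B$ so that $B-S$ is a collar of $\bd B$ which contains the peripheral sutures and misses the others. (If $B$ is an annulus, let $S$ be a thin essential annulus inside one region.) View $X$ as $S\times I$, with the peripheral sutures as level circles in $\bd S\times I$. Then:
\begin{itemize}
\item Each annulus of $\bd S\times I$ contains at least one suture. We call a region between two of these sutures a \defn{minor annulus}.
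\item The other sutures form $\gamma_0\times\{0\}$, where $\gamma_0\subset S$. By (C), each component of $S-\gamma_0$ meets $\bd S$.
\end{itemize}

\begin{lemma}\label{Lem: arcs}
There is a union $a$ of disjoint properly embedded arcs cutting $S$ into discs, such that each arc meets $\gamma_0$ at most once and each disc meets $\gamma_0$ in at most one arc.
\end{lemma}
\begin{proof}
In each component of $S-\gamma_0$, join the adjacent curves of $\gamma_0$ to $\bd S$ by disjoint arcs. Matching these up gives, for each curve $c$ of $\gamma_0$, an arc $a_c$ which crosses $c$ once and otherwise misses $\gamma_0$. The frontier of $\eta(a_c\cup c)$ consists of two arcs missing $\gamma_0$. Cutting this neighborhood along $a_c$ gives a disc which meets $\gamma_0$ in one arc. Take all of these arcs, together with arcs ending on $\bd S$ which cut the rest of $S$ into discs. (Boundary parallel arcs are allowed.)
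\end{proof}

Let $\DD=a\times I$. Each disc of $\DD$ is a rectangle. It meets $\gamma$ at least once on each vertical side, at most once on its lower side, and not at all on its upper side.

\section{Special case of Theorem \ref{Thm: triad}}

\begin{proposition}\label{Prop: SI}
Let $H$ be a strongly irreducible Heegaard surface for a spoked triad. Then one of the following occurs:
\begin{enumerate}
\item $H$ is standard.
\item There are adjacent minor annuli $U_1\subset R_1$ and $U_2\subset R_2$ such that, after an isotopy, $C_2=C_2^\circ\cup\eta(U_2\cup\tau)$. Here $\tau$ is a horizontal arc across $U_1$, and $C_2^\circ$ is the second side of a Heegaard surface $H^\circ$ for the triad obtained by erasing $\bd U_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sweep $X$ out by copies $H_t$ of $H$, for $0<t<1$, which limit on $R_1\cup Q_1$ as $t\to0$ and on $R_2\cup Q_2$ as $t\to1$. Here $Q_i$ is a spine of $C_i$ transverse to $\DD$. We may assume that $H_t$ is transverse to $\DD$ except at finitely many levels, each with a single center or saddle.

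At a regular level, call a component $\alpha$ of $H_t\cap\DD$ an \defn{$i$--curve} if either:
\begin{itemize}
\item $\alpha$ is a circle bounding a compressing disc on side $i$; or
\item $\alpha$ is an arc, and there is a component $\beta$ of $\bd\DD\cap U$, for a minor annulus $U\subset R_i$, such that $\alpha\cup\beta$ bounds a disc on side $i$.
\end{itemize}
A rectangle which meets a minor annulus meets $\gamma$ at least three times. So the ends of an arc which is an $i$--curve are not the ends of a component of $\bd\DD\cap R_{3-i}$. Also, since $H$ is irreducible, a circle which is an $i$--curve bounds no disc on the other side. It follows that no component is both a 1--curve and a 2--curve, that there is no 2--curve for $t$ near $0$, and that there is no 1--curve for $t$ near $1$.

\textbf{Case 1:} Every regular level has a 1--curve or a 2--curve.

Then a 1--curve $\alpha_1$ and a 2--curve $\alpha_2$ occur at one level, or at levels separated by a single tangency. In the latter case the two intersections are those of the critical level with copies of $\DD$ pushed to either side. So we may take $\alpha_1$ and $\alpha_2$ to be disjoint in $H$. Let $E_i\subset C_i$ be the associated discs.

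If $\alpha_i$ is an arc, with minor annulus $U_i$, let $E_i^*$ be the frontier of $\eta(U_i\cup E_i)$ in $C_i$. This is a disc whose boundary is the frontier of $\eta(\alpha_i\cup\bd U_i)$ in $H$. It is a compressing disc because $H$ is not an annulus: as $S$ is not a disc, either there are at least three sutures or $\genus(H)\geq\genus(S)>0$.

We thus have disjoint compressing discs on opposite sides, unless both $\alpha_i$ are arcs and $U_1$, $U_2$ share a suture. So this is the case, and they share exactly one.

The disc $E_2^*$ presents $C_2$ as a compressionbody $C_2^\circ$ joined to a collar of $U_2$ by a 1--handle. The arc $\alpha_1$ crosses $\bd E_2^*$ once. We may therefore slide the feet of this handle along $\alpha_1$ and isotope it across $E_1$ until its core is a horizontal arc $\tau$ across $U_1$.

It remains to see that $C_1^\circ=X-C_2^\circ$ is a compressionbody. Since $U_1\cup U_2\cup\tau\cup E_1$ collapses to $U_1\cup U_2$, removing a collar of $U_1\cup U_2$ from $C_1^\circ$ gives $C_1-\eta(U_1\cup E_1)$. This is a piece of $C_1$ cut along $E_1^*$, so it is a compressionbody. Hence (2) holds.

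\textbf{Case 2:} Some regular level has no 1--curve and no 2--curve.

Let $H$ be this level. By Section \ref{sec: cells}, we may assume that $H\cap\DD$ consists of arcs. No arc has both ends on one vertical side of a rectangle, since an outermost such arc would be a 1--curve or a 2--curve. So we may straighten all the arcs to be transverse to the fibers of $S\times I$. Let $L$ be as in Section \ref{sec: cells}.

\textbf{Claim:} We may choose $L$ so that each component projects homeomorphically onto a subsurface of $S$ bounded by curves of $\gamma_0\cup\bd S$.

Consider a cell $d\times I$. The surface $H$ meets the annulus $\bd d\times I$ in a 1--manifold transverse to the fibers. Its circles are graphs over $\bd d$. By Lemma \ref{Lem: arcs} it has at most one arc. Such an arc joins the ends of $(d\cap\gamma_0)\times\{0\}$. Being embedded and transverse to the fibers, it is a graph over an arc of $\bd d$, and it lies below all the circles. So the discs of $L$ in the cell can be taken to be graphs over $d$, except that the lowest may be a graph over one component of $d-\gamma_0$.

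Number the points of $L$ in each fiber from the top down. A sheet can end over the interior of $S$ only where it is the lowest sheet, so the numbering is locally constant on $L$. Each component of $L$ therefore projects injectively. \qed(Claim)

The sutures are essential, so the Claim shows that $L$ is incompressible. If $H=L$, then $C_2$ is a product, so $R_2=P$ and $H$ is standard. Otherwise Lemma \ref{Lem: cells} applies for some $i$. As $L$ is incompressible, $C^*$ is a collar of $R_i$, and each region of color $i$ has the same boundary as a component of $L$. By the Claim, no component of $L$ has two boundary curves on one annulus of $\bd S\times I$. Hence there is no minor annulus of color $i$.

Suppose $i=1$. The top has color $2$, so each annulus of $\bd S\times I$ has just one suture. Then every component of $S-\gamma_0$ has color $1$, so $\gamma_0=\nil$ and $L$ has one disc in each cell. This contradicts Lemma \ref{Lem: cells}.

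So $i=2$. An annulus of $\bd S\times I$ has one suture if the adjacent component of $S-\gamma_0$ has color $1$, and two if it has color $2$. Thus $L$ consists of an upper sheet over all of $S$ and one lower sheet over each component of color $2$. For each cell $G$, the set $G-C^*$ is a ball meeting $L$ in one or two discs. By Lemma \ref{Lem: cells}(3), $Q\cap G$ collapses either to nothing or to a single arc joining two such discs.

The exterior of this arc in the ball is $C_1\cap G$. It is a piece of the handlebody $C_1$ cut along the discs $\DD\cap C_1$, so it is a solid torus. The arc is therefore unknotted and can be isotoped to a fiber. So $C_2$ has a spine which is a vertical system in $X$. By Lemmas \ref{Lem: vertical} and \ref{Lem: straight}, $H$ is standard.
\end{proof}

\section{The proof of Theorem \ref{Thm: triad}}

\begin{proposition}\label{Prop: spoked}
Every Heegaard surface $H$ for a spoked triad is standard.
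\end{proposition}
\begin{proof}
We induct on $-\chi(H)$, over all spoked triads. If $H$ is reducible, it is stabilized and the inductive hypothesis applies.

If $H$ is strongly irreducible, apply Proposition \ref{Prop: SI}. In its second case $\chi(H^\circ)=\chi(H)+2$, so $H^\circ$ is standard by Lemma \ref{Lem: closed} and induction. The isotopy may be taken to fix a neighborhood of $\bd X$, and hence $\tau$. Apart from stabilizations, $C_2$ then has a straight spine, and Lemma \ref{Lem: straight} applies.

Suppose now that $H$ is irreducible and weakly reducible. By Theorem \ref{Thm: product}(1), a connected incompressible surface with boundary in $\gamma$ is isotopic to a graph over a connected union of regions of $B$. In particular it separates. So Lemma \ref{Lem: weak} shows that $H$ is amalgamated along a surface $F$ which is a graph over such a union $Y$.

The piece below $F$ is a product with bottom $Y$ and top $F$. The piece above $F$ is a product with bottom $(B-Y)\cup F$ and top $P$. Both inherit their fibers from $B\times I$, and both are spoked by Lemma \ref{Lem: closed}, although the top of the lower piece may have color $1$. By induction $H'$ and $H''$ are standard. A stabilization of either takes place in a small ball and, by Lemma \ref{Lem: amalgamate}, would make $H$ stabilized. So each is the surface $H_0$ of its triad.

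\textbf{Case 1:} The lower piece is $X'$.

Take $Q'$ to consist of fibers joining the regions of $R_2\cap Y$ to $F$. Their continuations above $F$ form a vertical system in $C_1''$, by Lemma \ref{Lem: standard}. By Lemma \ref{Lem: amalgamate}, $C_2$ has a spine made of fibers, so $H$ is standard.

\textbf{Case 2:} The lower piece is $X''$.

Here $F$ has color $1$ in $X''$, so the regions of $Y$ meeting $\bd Y$ have color $2$. The side $C_1''$ is a neighborhood of $F$, of $R_1\cap Y$, and of the fibers over points $y_V$, one in each region $V$ of $R_1\cap Y$. Choose disjoint arcs in each such $V$ cutting it into a single disc containing $y_V$. Then $V-\eta(y_V)$ collapses to these arcs together with $\bd V$. Hence the corresponding horizontal arcs form a spine of $C_2''$.

In $X'$, take $Q'$ to consist of fibers. Exactly one has its foot on $F$, and we place it over a point of $R_2\cap Y$. Continue it down across the collar of $F$ in $C_1''$, and then through $C_2''$ to $R_2$. By Lemma \ref{Lem: amalgamate}, $C_2$ has a straight spine. By Lemma \ref{Lem: straight}, $H$ is standard.
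\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: triad}]
The genus of $\bd_+C_2$ is at least the total genus of $\bd_-C_2=R_2$. The standard surfaces realize this genus and every larger one. It remains to show that two Heegaard surfaces of equal genus are isotopic.

By Lemma \ref{Lem: standard} we may assume that $\bd_+X$ is a region. We now apply Lemma \ref{Lem: drill} up to three times, always with at least one new suture on each arc.
\begin{enumerate}
\item If $\bd_-X=\nil$, drill out a boundary parallel arc. The result is a compressionbody whose negative boundary is an annulus.
\item Now $X$ is $\bd_-X\times I$ with 1--handles attached. Drill out the cores of the handles, extended vertically to points of $\bd_-X-\gamma$. The result is a product.
\item Drill out two fibers over each region in the bottom of this product.
\end{enumerate}
In the last step, count each new annulus as part of the bottom up to its highest suture. Then the top is a region, the bottom has at least two boundary curves, and every region in the bottom has a peripheral boundary curve. So the triad is spoked. By Proposition \ref{Prop: spoked} both surfaces are standard in it. They have equal genus, so they are isotopic.
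\end{proof}

This also completes the proof of Theorem \ref{Main}.

\section{The proof of Theorem \ref{Thm: planar}}

Let $\Sigma\subset S^3$ be a sphere containing $T$. Call the triad of $(T,Z)$ \defn{planar} if $T$ is connected, has an edge, and has exactly one cut point on each edge. The regions then correspond to the vertices of $T$. The discs $\DD=\Sigma\cap X$ cut the handlebody $X$ into two cells. For a surface $F\subset X$ with $\bd F\subset\gamma$, let $\widehat F$ be the result of capping it off with meridian discs.

A Heegaard surface is \defn{flat} if, after an isotopy, $C_2$ has a spine consisting of disjoint arcs in $\DD$. If $\widehat H$ is a sphere meeting $\Sigma$ in one circle, then $H$ is flat. Indeed, its second side is a thickening of a disc in $\Sigma$ which meets $T$ in disjoint stars, and this disc is a regular neighborhood of a tree joining their centers.

We also note the following. If $F$ meets $\DD$ in arcs and meets both cells in discs, then each component of $\widehat F$ is a sphere meeting $\Sigma$ in one circle.

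\begin{lemma}\label{Lem: planar SI}
A strongly irreducible Heegaard surface for a planar triad is flat.
\end{lemma}
\begin{proof}
If either side is a product, $\widehat H$ is a small sphere about a vertex and we are done. Otherwise take a sweepout as in Proposition \ref{Prop: SI}. Give a regular level the label $i$ if it has a compressing disc on side $i$ whose boundary misses $\DD$. Meridians of the spines give the label $1$ near $t=0$ and the label $2$ near $t=1$.

Suppose that a level has both labels. By strong irreducibility no circle of its intersection with $\DD$ bounds a compressing disc, so we may remove all the circles. The two compressing discs can then be moved off $\DD$. Apply Lemma \ref{Lem: cells} for both values of $i$. Both sides of $L$ are unions of compressionbodies with positive boundary $L$, so $L$ is connected. It therefore has one disc in each cell, contrary to that lemma.

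So either some regular level has no label, or the label changes from $1$ to $2$ across a single tangency. In both cases we obtain a position of $H$ and a thin neighborhood $\DD\times[-1,1]$ such that:
\begin{itemize}
\item no compressing disc for $H$ has boundary missing $\DD\times\{\pm1\}$; and
\item the arcs of $H$ in $\DD\times\{1\}$ and in $\DD\times\{-1\}$ pair their endpoints in ways that differ by at most one band move.
\end{itemize}
Apply Section \ref{sec: cells} to $\DD\times\{\pm1\}$. After removing circles, $H$ meets each of the resulting cells in discs. Those in $\DD\times[-1,1]$ are rectangles and at most one octagon. So $\widehat H$ meets $\Sigma\times[-1,1]$ in spanning annuli and at most one pair of pants having boundary at both ends, and the rest of $\widehat H$ consists of discs. As $\widehat H$ is connected, it is a sphere meeting one of $\Sigma\times\{\pm1\}$ in a single circle. Isotoping the corresponding copy of $\DD$ back to $\DD$ shows that $H$ is flat.
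\end{proof}

\begin{lemma}\label{Lem: planar}
A planar triad has exactly one Heegaard surface of each genus $g\geq0$, up to isotopy.
\end{lemma}
\begin{proof}
We first show, by induction on $-\chi(H)$, that every Heegaard surface is flat. A stabilization of a flat surface is flat. By Lemma \ref{Lem: planar SI} we may therefore assume that $H$ is irreducible and weakly reducible. Closed surfaces separate $S^3$, so Lemma \ref{Lem: weak} applies and gives an incompressible surface $F$.

We can isotope $F$ to meet $\DD$ in arcs, and it then meets the cells in discs. So $\widehat F$ is a sphere meeting $\Sigma$ in one circle. Crushing either side of $\widehat F$ to a vertex shows that $X'$ and $X''$ are planar triads. By induction $H'$ and $H''$ are flat. Take spines of $C_2'$ and $C_2''$ in $\DD$, and let $Q'$ be the first of these.

From the points $Q'\cap F$, run disjoint arcs in $\DD\cap C_1''$ alongside $F\cap\DD$ until they reach $H''$ near a suture. Sliding their feet along $F$ turns these arcs into fibers of a collar next to the sutures, so they form a vertical system. By Lemma \ref{Lem: amalgamate}, $H$ is flat.

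Now regard one side of $\Sigma$ as a cone with a small ball $P$ about its apex. Adding to $C_2$ the ball $P$ and a neighborhood of one radial arc from $P$ to $R_2$ changes $H$ by an isotopy. Push the arcs of a flat spine slightly toward $P$. Apply the slides in the proof of Lemma \ref{Lem: straight}, with radial arcs as fibers and with paths in the halves of the regions facing $P$. We find that $H$ is obtained by stabilization from the frontier of a neighborhood of $R_2$, $P$, and one radial arc to each region of color $2$. This proves uniqueness.

For existence, push $\Sigma$ to one side at the vertices of color $1$ and to the other side at those of color $2$. This gives a Heegaard surface of genus zero, which we may stabilize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: planar}]
By Lemma \ref{Lem: drill}, we may add edges in $\Sigma$, each with cut points, so that $T$ is connected and has a cut point. This does not change $b=b_1(Z_1)+b_1(Z_2)$. Uniqueness and the lower bound pass from the larger graph to the original one. So does existence, since deleting edges from a v.p.-compressionbody leaves a v.p.-compressionbody.

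We induct on $b$. If $b=0$, contract the uncut edges and add valence two vertices between consecutive cut points. This does not change the triad, and Lemma \ref{Lem: planar} applies.

If $b>0$, suppose that $Z_2$, say, contains a cycle, and let $e$ be an edge of it. The cycle bounds a disc on one side of $\Sigma$, which gives a compressing disc $E$ for $R_2$. Cutting $X$ along $E$ gives the triad of $T-e$, for which $b$ is smaller by one.

Given a Heegaard surface $K$ for that triad, join it to the two copies of $E$ by a vertical system in its second side. Tube $K$ along the resulting arc in $X$. This produces a Heegaard surface for $X$ of genus one greater. By Lemma \ref{Lem: vertical}, its isotopy class depends only on that of $K$.

Every Heegaard surface $H$ for $X$ arises in this way. By Theorem \ref{Thm: Haken} and the irreducibility of $X$, we may isotope $H$ so that $E$ meets it in one circle and misses a complete disc system for $C_2$. The annulus $E\cap C_2$ is then vertical by Theorem \ref{Thm: product}(2), and compressing $H$ along $E\cap C_1$ gives the required $K$. The theorem follows by induction.
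\end{proof}

\appendix
\section{A Lemma on Vertical Arcs}

Statements of this kind are well known when $\bd_-C$ is closed; compare \cite{Sc,S2}.

\begin{lemma}\label{Lem: vertical}
Let $C$ be a compressionbody with no sphere in $\bd_-C$, and let $A$ be a vertical system. By isotopies of $C$ fixing $\bd_-C$:
\begin{enumerate}
\item any union $\mathcal E$ of disjoint discs with boundary in $\bd_+C$ can be moved off $A$;
\item $A$ can be moved to any other vertical system $A'$ with the same feet.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that $C$ is cut along discs, and that arcs are isotoped in the cut manifold from one position missing the scars to another. By general position their endpoints can be kept off the scars throughout, so the isotopy takes place in $C$.

(1) Let $\Delta$ be the cocores of the 1--handles in a description of $C$ for which $A$ is vertical. Remove the circles of $\mathcal E\cap\Delta$ using irreducibility, and induct on the number of arcs. If there are none, each disc of $\mathcal E$ in $\bd_-C\times I$ cuts off a ball missing $\bd_-C$. There $A$ can be isotoped off these balls, and the observation applies.

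Otherwise, boundary compress $\mathcal E$ along an outermost disc of $\Delta$. By induction, the resulting discs can be moved off $A$. We recover $\mathcal E$ from them by a band sum along an arc in $\bd_+C$. This arc can be perturbed to miss the endpoints of $A$, and a thin band along it then misses $A$.

(2) Let $\Delta'$ be the cocores in a description for which $A'$ is vertical. By (1) we may assume that $A$ misses $\Delta'$, so it lies in the product $\bd_-C\times I$ of that description. Since $C-\eta(A)$ is a compressionbody, cutting it along $\Delta'$ shows that each component of $(\bd_-C\times I)-\eta(A)$ is a compressionbody. Its positive and negative boundaries are homeomorphic, so it is a product. Hence $A$ is vertical for some product structure on $\bd_-C\times I$. By Theorem \ref{Thm: product}(3), $A$ is isotopic there to $A'$ rel $\bd_-C$, and the observation finishes the proof.
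\end{proof}

\end{document}
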